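# Kobayashi and Bergman metrics for Model domains of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak A=\{(z,w)\in\mathbb C^n\times\mathbb C: v>F(z,u)\}$, $w=u+iv$, be a pseudoconvex domain whose defining function has growth $\theta$, in the sense of a bound on its oscillation or on its Laplacian. We prove that for $(n-1)\theta<1$ the following subsets of $\mathfrak A$ coincide:

1. the set where the Kobayashi metric degenerates;
2. the union of all entire curves;
3. the zero set of the Bergman kernel;
4. the core;
5. the set of points lying over polynomial curves above which $\partial\mathfrak A$ is foliated by translates of one entire graph.

The exponent $1/(n-1)$ cannot be increased in any dimension. The proof also gives a criterion for the existence of polynomial curves which applies to arbitrary pseudoconvex domains.

## 1. Introduction

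We study invariant metrics on pseudoconvex *Model domains*
$$\mathfrak A=\{(z,w)\in\mathbb C^n\times\mathbb C: v>F(z,u)\},\qquad w=u+iv,$$
where $F$ is continuous. For $n=1$, Shcherbina [Sh] proved that Kobayashi hyperbolicity, Brody hyperbolicity, existence of the Bergman metric and emptiness of the core are equivalent. They fail only when $\partial\mathfrak A$ is foliated by translates of an entire graph.

For $n=2$, Gaussier and Shcherbina [GS] found a Kobayashi hyperbolic Model domain with nonempty core. The positive results known to us in higher dimensions rely on convexity [Ba, BS], on support or antipeak functions [AGK, GS], or on an assumption about the core itself [GHH]. We show that the two-dimensional theorem holds in every dimension, in a pointwise form, below a critical rate of growth.

**Definition 1.** The domain $\mathfrak A$ has *growth* $\theta\ge0$ if, for some constant $C_0$, one of the following holds:

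- **(a)** $|F(z,u)-F(z',u')|\le C_0$ whenever $|z-z'|\le(1+|z|)^{-\theta}$ and $|u-u'|\le1$.
- **(b)** $F=F(z)$ is smooth and $\Delta F\le C_0(1+|z|)^{2\theta}$.

Every uniformly continuous $F$ satisfies (a) with $\theta=0$. The Siegel domain satisfies (b) with $\theta=0$.

**Definition 2.** A nonconstant polynomial map $P:\mathbb C\to\mathbb C^n$ is *flat* if there are an entire function $H$ and a continuous function $\Theta:\mathbb R\to\mathbb R$ such that
$$F\big(P(t),\operatorname{Re}H(t)+s\big)=\operatorname{Im}H(t)+\Theta(s)\qquad(t\in\mathbb C,\ s\in\mathbb R).$$
This means that, over $P$, the boundary of $\mathfrak A$ is foliated by translates of the graph of $H$.

**Main Theorem.** *Let $\mathfrak A\subset\mathbb C^{n+1}$ be a pseudoconvex Model domain of growth $\theta$, where $(n-1)\theta<1$. Then the following subsets of $\mathfrak A$ coincide:*

1. *The set of points having no neighbourhood on which the Kobayashi metric dominates a positive multiple of the Euclidean metric.*
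2. *The union of the nonconstant entire curves in $\mathfrak A$.*
3. *The zero set of the Bergman kernel on the diagonal.*
4. *The core $\mathfrak c(\mathfrak A)$.*
5. *The set $Z$ of points $(z,w)$ such that $z$ lies on a flat polynomial curve.*

*In* (5) *it suffices to take curves of degree bounded in terms of $n$ and $\theta$. The Bergman metric is positive definite outside $Z$.*

*In particular, the following conditions are equivalent: $\mathfrak A$ is Kobayashi hyperbolic; it is Brody hyperbolic; it possesses a Bergman metric; it possesses a bounded smooth strictly plurisubharmonic function; it has no flat polynomial curve.*

By (3), the core is an analytic set. Thus either $\mathfrak A$ is covered by entire curves, or all entire curves lie in one proper analytic subset. This is the analogue for Model domains of the coincidence of exceptional sets conjectured by Lang [La] for projective varieties.

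The theorem fails for every $n\ge2$ and every $\theta>1/(n-1)$, as we show in Section 7. For $n=1$ the result of [Sh] needs no growth assumption, so it is not contained in ours.

The main point is to produce a polynomial curve from the mere absence of plurisubharmonic functions. This part of the argument does not use the special form of $\mathfrak A$.

**Theorem 1.** *Let $\Omega\subset\mathbb C^N$ be any pseudoconvex domain, let $c>0$, $\theta\ge 0$ and $(N-1)\theta<1$, and put*
$$\Omega_\theta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>c(1+|x|)^{-\theta}\}.$$
*Through every point of $\mathfrak c(\Omega_\theta)$ there passes a nonconstant polynomial curve which is a locally uniform limit of holomorphic discs in $\Omega$. Its degree is bounded in terms of $N$ and $\theta$.*

Both theorems come from one alternative. We solve the Kähler–Einstein equation on a large bounded part of the domain and look at the volume density at a given point. If it is not too small, a convolution of the potential yields a bounded function which is strictly plurisubharmonic there. If it is polynomially small, there is a disc with polynomially large derivative, and such discs converge after rescaling to a polynomial curve.

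The passage from small volume to large discs is due to [OAI], where discs are varied along frames that are unitary on the boundary. A pointwise version is in [Zh], and related constructions of rational curves in compact manifolds are in [DGX, LSWZ]. Our Lemma 5 is a weighted form of this estimate. We prove it because we must control the weight, and because in $\mathbb C^N$ no extremal disc is needed. The use of translations against the Levi form goes back to Hirschowitz [Hi], and the idea of extending a localized plurisubharmonic function by zero is taken from [Sh].

## 2. Preliminaries

We write $L\varphi$ for the complex Hessian of $\varphi$, and $L\varphi(x;s)=\sum\varphi_{j\bar k}(x)s_j\bar s_k$. The ball of radius $r$ about the origin is $B_r$, the unit disc is $\mathbb D$, and $\langle g\rangle$ is the mean of $g$ over $\partial\mathbb D$. A *disc* is a map continuous on $\overline{\mathbb D}$ and holomorphic in $\mathbb D$. The Bergman space is denoted by $A^2$.

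**Definition 3** ([HST]). The *core* $\mathfrak c(\Omega)$ of an open set $\Omega$ consists of the points at which no smooth plurisubharmonic function on $\Omega$, bounded from above, is strictly plurisubharmonic.

The core is empty if and only if $\Omega$ has a bounded smooth strictly plurisubharmonic function [Sh, Lemma 1]. The next lemma is known [Si, CZ, GHH]. We recall its proof, since we need it at a single point.

**Lemma 1.** *Let $\Omega\subset\mathbb C^N$ be pseudoconvex and $p\in\Omega\setminus\mathfrak c(\Omega)$. Then the Kobayashi metric dominates a positive multiple of the Euclidean metric near $p$. Moreover, every finite jet at $p$ is the jet of a function in $A^2(\Omega)$.*

**Proof.** Take a bounded smooth plurisubharmonic $\psi<0$ which is strictly plurisubharmonic near $\overline{B(p,3r)}\subset\Omega$. Take a cut-off function $\chi$ supported in $B(p,3r)$ and equal to $1$ on $B(p,2r)$. For a large constant $a$ and all $q\in B(p,r)$, the function
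$$G_q=a\psi+\chi\log|x-q|-a$$
is negative and plurisubharmonic. It differs from $\log|x-q|$ near $q$ by a uniformly bounded amount. A holomorphic map $f:\mathbb D\to\Omega$ with $f(0)=q$ satisfies $G_q\circ f\le\log|\zeta|$, and so $|f'(0)|$ is uniformly bounded.

Given a polynomial $Q$ and an integer $m\geq0$, solve $\bar\partial g=Q\bar\partial\chi$ by Hörmander's theorem with the negative weight $\psi+2(N+m)G_p$. Then $\chi Q-g$ belongs to $A^2(\Omega)$ and has the same $m$-jet at $p$ as $Q$. $\square$

We shall use three further results.

**Theorem 2** (Cheng–Yau [CY, Theorem 4.4]). *Let $D=\{r<0\}\Subset\mathbb C^N$, where $r$ is smooth and strictly plurisubharmonic near $\overline D$ and $dr\ne0$ on $\partial D$. Let $\Psi\in C^\infty(\overline D)$. There is a smooth strictly plurisubharmonic function $\varphi$ on $D$ such that*
$$\det L\varphi=e^{\varphi-\Psi}.$$
*The function $\varphi+(N+1)\log(-r)$ is bounded, and $L\varphi$ lies between two positive multiples of $L(-\log(-r))$.*

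This is the cited theorem applied to the metric with potential $-(N+1)\log(-r)$, which has bounded geometry. Its determinant is $(-r)^{-N-1}$ times a positive smooth function on $\overline D$.

**Theorem 3** (matrix Fejér–Riesz theorem [Ro]). *A positive definite matrix-valued trigonometric polynomial on $\partial\mathbb D$ equals $B^*B$ for some matrix polynomial $B(\zeta)$ which is invertible on $\overline{\mathbb D}$.*

By uniform approximation, for every continuous positive definite matrix function $h$ on $\partial\mathbb D$ there is such a $B$ with $h\le B^*B\le2h$.

**Theorem 4** (Shcherbina [Sh, Lemma 13]). *If the closure of a pseudoconvex Model domain in $\mathbb C^2$ contains the graph of an entire function $H$, then its boundary is the union of the graphs of $H+s+i\Theta(s)$, $s\in\mathbb R$, for some continuous $\Theta$.*

Finally, the following standard fact results from the Poincaré lemma and the uniform estimates for $\bar\partial$ on a ball (see, for example, [Li]).

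**Lemma 2.** *If $\Phi$ is smooth on $B_2\subset\mathbb C^n$ and $0\le L\Phi\le I$, then there is a holomorphic function $h$ on $B_1$ with $|\Phi-\operatorname{Im}h|\le C_n$.*

## 3. Construction of the potential $\varphi$

In Sections 3–5 we fix $0<\delta<1$, a number $\Lambda$ which is large in terms of $N$ and $\delta$, and the following data:

- a pseudoconvex domain $\Omega\subset\mathbb C^N$;
- an open set $\Omega'\subset\Omega$ containing $0$, such that $\operatorname{dist}(x,\partial\Omega)>3$ for $x\in\Omega'\cap B_{2\Lambda}$;
- a smooth plurisubharmonic function $\Psi$ on $\mathbb C^N$ with $L\Psi\le I$ on $B_{2\Lambda}$.

Let $D$ be a regular sublevel set of a smooth strictly plurisubharmonic exhaustion function of $\Omega\cap B_{2\Lambda}$. We choose it so large that it contains the compact set
$$\{x\in\Omega:|x|\le\Lambda+3,\ \operatorname{dist}(x,\partial\Omega)\ge1\}.$$
Then $\overline{B(x,2)}\subset D$ for every $x\in\Omega'\cap B_{\Lambda+1}$. Let $\varphi$ be given by Theorem 2 on each component of $D$, and put
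$$\mu=\varphi-\Psi=\log\det L\varphi .$$

**Lemma 3.** *One has $\mu\ge-2N\log(2\Lambda)-1$ on $D$. If $\overline{B(x,1)}\subset D$, then $\mu(x)\le N\log(2N+2)$.*

**Proof.** Since $\mu\to+\infty$ at $\partial D$, the function $\mu-|x|^2/(2\Lambda)^2$ has a minimum point. At this point $L\varphi\ge(2\Lambda)^{-2}I$, and so $\mu\ge-2N\log(2\Lambda)$. The first claim follows, because $D\subset B_{2\Lambda}$.

For the second claim put $\beta(y)=-(N+1)\log(1-|y-x|^2)$. Then $L\beta\ge I$ and $\det L\beta=(N+1)^Ne^\beta$. At a maximum point of $\mu-\beta$ in $B(x,1)$ we have $L\varphi\le L\Psi+L\beta\le2L\beta$. Hence the maximum is at most $N\log(2N+2)$, while $\beta(x)=0$. $\square$

We now consider two cases, according to the size of $e^{\mu(0)}$.

## 4. The case when $e^{\mu(0)}\ge\Lambda^{-2+\delta}$

**Proposition 1.** *In this case there is a bounded smooth function $b\ge0$ on $\Omega'$ such that $\Psi+b$ is plurisubharmonic on $\Omega'$ and strictly plurisubharmonic at $0$.*

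**Proof.** Fix a radial mollifier $\kappa\ge0$ supported in $B_1$. On $U=\Omega'\cap B_{\Lambda+1}$ define
$$\tilde\varphi=\varphi*\kappa,\qquad \nu=\tilde\varphi-\Psi .$$
Both $\Psi$ and $|x|^2-\Psi$ are plurisubharmonic on $B_{2\Lambda}$, so $0\le\Psi*\kappa-\Psi\le1$ on $U$. Also $\tilde\varphi\ge\varphi$. Therefore
$$\mu*\kappa\le\nu\le\mu*\kappa+1,\qquad \nu(0)\ge\mu(0).$$

By Lemma 3, $|\mu|\le C\log\Lambda$ on $B(x,1)$ for every $x\in U$, where $C$ denotes constants depending only on $N$. Differentiating the kernel, we get
$$L\tilde\varphi=L(\mu*\kappa)+L(\Psi*\kappa)\le (C\log\Lambda)\, I .$$
On the other hand, concavity of $\log\det$ gives $\log\det L\tilde\varphi\ge\mu*\kappa\ge\nu-1$. These two estimates bound the smallest eigenvalue:
$$L\tilde\varphi\ge e^{\nu-1}(C\log\Lambda)^{1-N}I\quad\text{on }U. \tag{4.1}$$

Put $\varepsilon=\Lambda^{-2+\delta/2}$ and $\sigma=\nu-\mu(0)-\varepsilon|x|^2$. Where $\sigma>-2$ we have $e^\nu>e^{-2}\Lambda^{-2+\delta}$. Since $\Lambda$ is large, (4.1) gives $L\tilde\varphi\ge2\varepsilon I$ there. At the points of $U$ with $|x|\ge\Lambda$, Lemma 3 gives
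$$\sigma\le N\log(2N+2)+1+2\log\Lambda-\Lambda^{\delta/2}<-2 .$$

Take a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi'=1$ on $[-1,\infty)$. Set $b=\chi(\sigma)$ on $U$ and $b=0$ on $\Omega'\setminus U$. This function is smooth, and it is bounded because $\sigma$ is bounded above. On $U$,
$$L(\Psi+b)\ge\big(1-\chi'(\sigma)\big)L\Psi+\chi'(\sigma)\big(L\tilde\varphi-\varepsilon I\big)\ge\chi'(\sigma)\,\varepsilon I .$$
Since $\sigma(0)\ge0$, we have $\chi'(\sigma(0))=1$, which completes the proof. $\square$

## 5. The case when $e^{\mu(0)}<\Lambda^{-2+\delta}$

The constants in the next lemma depend on $D$ and $\varphi$, but they will not appear in the final estimates.

**Lemma 4.** *There are $t_1,C_1>0$ with the following property. If $x\in D$, $L\varphi(x;s)\le1$ and $\lambda\in\mathbb C$, $|\lambda|\le t_1$, then $x+\lambda s\in D$ and $L\varphi(x+\lambda s;s)\le C_1$.*

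**Proof.** By Theorem 2, $L\varphi(x;s)$ is comparable to
$$\frac{|s|^2}{|r(x)|}+\frac{|\partial r(x)s|^2}{r(x)^2}.$$
Thus $|s|^2\le C|r(x)|$ and $|\partial r(x)s|\le C|r(x)|$. For uniformly small $\lambda$, Taylor's formula gives
$$|r(x+\lambda s)-r(x)|\le\tfrac12|r(x)|,\qquad|\partial r(x+\lambda s)s|\le C'|r(x)|.$$
Both claims follow. $\square$

**Lemma 5.** *Let $T$ be a linear map of $\mathbb C^N$ with $|\det T|^2=8^Ne^{\mu(0)+3}$. There is a disc $f:\overline{\mathbb D}\to D$ such that*
$$f(0)=0,\qquad |Tf'(0)|\ge1,\qquad\langle\varphi\circ f\rangle\le\varphi(0)+3 .$$

**Proof.** For discs $f:\overline{\mathbb D}\to D$ with $f(0)=0$ put
$$J(f)=\min\{|Tf'(0)|^2,2\}-\langle\varphi\circ f\rangle+\varphi(0).$$
Subharmonicity gives $J\le2$, and the constant disc gives $\sup J\ge0$.

We first fix the size of our variations. The function $\varphi$ is an exhaustion of $D$, and so it is bounded below. Hence there is a compact set $E\subset D$ with this property: if $\langle\varphi\circ f\rangle\le\varphi(0)+3$, then the part of $\partial\mathbb D$ mapped outside $E$ has normalized length at most $1/C_1$.

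For $x\in D$ and $L\varphi(x;s)\le1$, consider
$$I_t(x,s)=\frac1{2\pi}\int_0^{2\pi}\varphi(x+te^{i\alpha}s)\,d\alpha-\varphi(x).$$
Lemma 4 gives $I_t\le C_1t^2$ for $t\le t_1$. By uniform continuity of $L\varphi$ near $E$, we can fix $0<t\le\min\{t_1,1/5\}$ so that $I_t\le2t^2$ whenever $x\in E$.

Now choose $f$ with $J(f)>\sup J-t^2$. Then $\langle\varphi\circ f\rangle\le\varphi(0)+3$. We claim that $|Tf'(0)|\ge1$. Suppose that this is false.

By Theorem 3, there is a matrix polynomial $B$, invertible on $\overline{\mathbb D}$, such that
$$L\varphi(f(\zeta);\xi)\le|B(\zeta)\xi|^2\le2L\varphi(f(\zeta);\xi)\qquad(|\zeta|=1,\ \xi\in\mathbb C^N).$$
As $\log|\det B|$ is harmonic and $\Psi\circ f$ is subharmonic,
$$\log|\det B(0)|^2\le N\log2+\langle\varphi\circ f\rangle-\langle\Psi\circ f\rangle\le N\log2+\mu(0)+3 .$$
Thus $|\det(TB(0)^{-1})|\ge2^N$, and there is a vector $\xi$ with $|\xi|\le1$ and $|TB(0)^{-1}\xi|=2$. The map $s(\zeta)=B(\zeta)^{-1}\xi$ is holomorphic near $\overline{\mathbb D}$ and satisfies
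$$|Ts(0)|=2,\qquad L\varphi(f(\zeta);s(\zeta))\le1\quad(|\zeta|=1).$$

By Lemma 4, the discs $f(\zeta)+\lambda\zeta s(\zeta)$ with $|\lambda|\le t$ have their boundaries in $D$. By the continuity principle they lie entirely in $D$. Denote by $f_\alpha$ the disc with $\lambda=te^{i\alpha}$.

We have $|Tf_\alpha'(0)|^2\le(1+2t)^2<2$. So the average over $\alpha$ of the first term of $J(f_\alpha)$ equals $|Tf'(0)|^2+4t^2$. The average of $\langle\varphi\circ f_\alpha\rangle-\langle\varphi\circ f\rangle$ equals
$$\langle I_t(f,s)\rangle\le2t^2+C_1^{-1}\cdot C_1t^2=3t^2 .$$
Therefore $J(f_\alpha)\ge J(f)+t^2>\sup J$ for some $\alpha$, which is impossible. $\square$

**Proposition 2.** *Assume that $e^{\mu(0)}<\Lambda^{-2+\delta}$. For every invertible linear map $M$ there is a disc $f:\overline{\mathbb D}\to\Omega\cap B_{2\Lambda}$ with $f(0)=0$ and*
$$|Mf'(0)|^N\ge c_N|\det M|\,\Lambda^{1-\delta/2},\qquad\langle\Psi\circ f\rangle-\Psi(0)\le 2N\log(2\Lambda)+4 ,$$
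*where $c_N>0$ depends only on $N$.*

**Proof.** Apply Lemma 5 to $T=M/\ell$, where $\ell^{2N}=|\det M|^2\,8^{-N}e^{-\mu(0)-3}$. This gives the first inequality. For the second, write
$$\langle\Psi\circ f\rangle-\Psi(0)=\big(\langle\varphi\circ f\rangle-\varphi(0)\big)-\langle\mu\circ f\rangle+\mu(0),$$
and use Lemma 3 together with $\mu(0)<0$. $\square$

The last lemma of this section turns such discs into polynomial curves.

**Lemma 6.** *Let $a,\eta>0$ and $R_j\to\infty$. Let $g_j$ be discs in $\mathbb C^N$ with*
$$g_j(0)=p,\qquad|g_j'(0)|\ge R_j^\eta,\qquad|g_j-p|\le R_j^a .$$
*Then, for suitable $\rho_j\to0$, a subsequence of $g_j(\rho_jt)$ converges locally uniformly on $\mathbb C$ to a nonconstant polynomial map of degree at most $a/\eta$.*

**Proof.** Write $g_j=p+\sum_{k\ge1}c_{jk}\zeta^k$, so that $|c_{jk}|\le R_j^a$. Put $d=\lfloor a/\eta\rfloor\ge1$ and choose $\rho_j>0$ with $\max_{1\le k\le d}|c_{jk}|\rho_j^k=1$. Then $\rho_j\le R_j^{-\eta}$. On a fixed compact set, the terms of $g_j(\rho_jt)$ of degree greater than $d$ have sum $O(R_j^{a-(d+1)\eta})$, which tends to zero. The remaining coefficients have a convergent subsequence, and their limits are not all zero. $\square$

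## 6. Proof of the Main Theorem

We begin with the two statements that produce curves. They are proved together.

**Proposition 3.** *Theorem 1 holds. Under the assumptions of the Main Theorem, every point of $\mathfrak c(\mathfrak A)$ lies over a flat polynomial curve of degree bounded in terms of $n$ and $\theta$.*

**Proof.** Let $p$ be a point of the core in question and let $R$ be large. We apply Sections 3–5 in the affine coordinates $x\mapsto p_0+Mx$. The data are as follows, and in each case $\Lambda=R/(2\tau)$.

**(I) Theorem 1.** Take $p_0=p$, $\Omega'=\Omega_\theta$, $\Psi=0$, and
$$M=\tau I,\qquad\tau=\tfrac c4(1+|p|+R)^{-\theta}.$$

**(II) Condition (a).** Take $N=n+1$, $p_0=p$, $\Omega=\{v>F-C_0-1\}$, $\Omega'=\mathfrak A$, $\Psi=0$, and
$$M=\operatorname{diag}(\tau,\dots,\tau,\tfrac14),\qquad\tau=\tfrac14(1+|p|+R)^{-\theta}.$$

**(III) Condition (b).** Write $p=(z_0,w_0)$. Take $N=n$, $p_0=z_0$, $\Omega=\Omega'=\mathbb C^n$, and
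$$M=\tau I,\qquad\tau=R^{-\theta}(\log R)^{-2},\qquad\Psi(x)=(\log R)^2F(z_0+\tau x).$$

In (I) and (II), the open ball of radius $4$ in the coordinates $x$ about any point of $\Omega'\cap B_{2\Lambda}$ lies in $\Omega$. In (III), the function $F$ is plurisubharmonic and $L\Psi\le C(\log R)^{-2}I$ on $B_{2\Lambda}$. So the assumptions of Section 3 hold for large $R$.

Put $\gamma=1-(N-1)\theta$ in case (I), and $\gamma=1-(n-1)\theta$ in the other two cases. By hypothesis $\gamma>0$. The product $|\det M|\Lambda$ is a constant multiple of $R\tau^{N-1}$ in case (I), and of $R\tau^{n-1}$ in the other cases. Hence, for large $R$,
$$|\det M|\,\Lambda\ge R^{\gamma/2},\qquad\Lambda\le R^{2+\theta}.$$
We take $\delta=\gamma/(8+4\theta)$, so that $\Lambda^{\delta/2}\le R^{\gamma/8}$.

The case of Proposition 1 cannot occur. Indeed, in (I) and (II) the function $b$ would show that $p$ is not in the core. In (III) the same would be shown by
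$$\exp\big(F+(\log R)^{-2}b-v\big),$$
which is smooth, bounded and plurisubharmonic on $\mathfrak A$, and strictly plurisubharmonic at $p$.

Thus Proposition 2 applies for every large $R$. In the original coordinates it gives discs $g_R=p_0+Mf$ in $\Omega$ with
$$|g_R'(0)|\ge R^{\gamma/(4N)},\qquad|g_R-p_0|\le R^{2+\theta}.$$
By Lemma 6, a sequence of their rescalings converges to a nonconstant polynomial curve through $p_0$, of degree at most $4N(2+\theta)/\gamma$. This proves Theorem 1.

In case (II) write this curve as $(P,H)$. It satisfies
$$\operatorname{Im}H\ge F(P,\operatorname{Re}H)-C_0-1 .$$
If $P$ were constant, then $H$ would be surjective, which contradicts this inequality. The Model domain
$$\{(t,w)\in\mathbb C^2:v>F(P(t),u)\}$$
is pseudoconvex, being a holomorphic preimage of $\mathfrak A$. Its closure contains the graph of $H+i(C_0+1)$. By Theorem 4, $P$ is flat.

In case (III) denote the curve by $P$. Proposition 2 also gives
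$$\langle F\circ g_R\rangle-F(z_0)\le C/\log R .$$
Circular means of a subharmonic function increase with the radius. Passing to the limit, we find that the mean of $F\circ P$ over every circle centred at $0$ equals $F(P(0))$. By Jensen's formula, $F\circ P$ is harmonic. Thus $F\circ P=\operatorname{Im}H$ with $H$ entire, and $P$ is flat. $\square$

The inequality $(n-1)\theta<1$ enters once more in the following statement.

**Proposition 4.** *Every function $g\in A^2(\mathfrak A)$ vanishes on $Z$.*

**Proof.** There are constants $T_0,c_0,C>0$ such that
$$|g(z_0,w_0)|^2\le C\tau^{-2n}\int_{\mathfrak A\cap\{|z-z_0|<\tau\}}|g|^2 \tag{6.1}$$
whenever $v_0\ge F(z_0,u_0)+T_0$ and $0<\tau\le c_0(1+|z_0|)^{-\theta}$. To see this, apply the mean value inequality on the set
$$\{|z-z_0|<\tau,\ |w-w_0-h(z)+h(z_0)|<1\},$$
where $h$ is holomorphic. Under (a), this set lies in $\mathfrak A$ for $h=0$ and $T_0=C_0+1$. Under (b), we choose $c_0$ so small that Lemma 2 applies to $F(z_0+\tau x)$. It gives $h$ with $|F-\operatorname{Im}h|\le C_n$ for $|z-z_0|<\tau$, and $T_0=2C_n+1$ suffices.

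Let $P$ be flat of degree $m$, with $H$ and $\Theta$ as in Definition 2. For $\lambda\in\mathbb C$ with $\operatorname{Im}\lambda\ge\Theta(\operatorname{Re}\lambda)+T_0$, consider the entire function
$$G(t)=g\big(P(t),H(t)+\lambda\big).$$
For large $r$, the estimate (6.1) applies at all points of this curve with $t$ in the annulus $S_r=\{r<|t|<2r\}$, with $\tau=c\,r^{-m\theta}$ for a fixed small $c>0$.

Some component of $P$ has degree $m$. It is at most $m$-to-one, and its derivative has size $r^{m-1}$ on $S_r$. Hence, for every $z$, the set $\{t\in S_r:|P(t)-z|<\tau\}$ has area at most $C\tau^2r^{2-2m}$. Integrating (6.1) and using Fubini's theorem, we get
$$\frac1{r^2}\int_{S_r}|G|^2\le C\tau^{2-2n}r^{-2m}\|g\|^2=C'r^{2m((n-1)\theta-1)}\|g\|^2\longrightarrow0 .$$
Therefore $G\equiv0$. For each $t$, the function $g(P(t),\cdot)$ thus vanishes on an open subset of the connected fibre of $\mathfrak A$ over $P(t)$. So it vanishes on the whole fibre. $\square$

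**Proof of the Main Theorem.** Denote the five sets by $E_1,\dots,E_5$.

If $P$ is flat and $(P(t_0),w_0)\in\mathfrak A$, then the curve $(P,\,H+w_0-H(t_0))$ lies in $\mathfrak A$, because $v-F$ is constant along it. Hence $E_5\subset E_2$. The Kobayashi metric vanishes on vectors tangent to an entire curve, so $E_2\subset E_1$. Lemma 1 gives $E_1\subset E_4$, and Proposition 3 gives $E_4\subset E_5$, together with the bound on the degree.

Proposition 4 gives $E_5\subset E_3$. By Lemma 1, at every point outside $E_4$ the functions of $A^2(\mathfrak A)$ realize all $1$-jets. There the Bergman kernel is positive and the Bergman metric is positive definite. In particular $E_3\subset E_4$.

So the five sets coincide. Each of the final five conditions says that this common set is empty. $\square$

## 7. Sharpness and further remarks

**Example 1.** Let $n\ge2$ and $\theta>1/(n-1)$. Write $z=(z_1,z')$ and put
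$$F(z)=\log\big(1+(1+|z_1|^2)^\theta|z'|^2\big).$$
This function is smooth and plurisubharmonic, with $|\nabla F|\le C(1+|z|)^\theta$ and $\Delta F\le C(1+|z|)^{2\theta}$. So both (a) and (b) hold. The domain contains the line $\{z'=0,\ w=i\}$. However, the zero-free function $g=(w+i)^{-2}e^{inw}$ satisfies
$$\int_{\mathfrak A}|g|^2\le C\int_{\mathbb C^n}e^{-2nF}=C'\int_{\mathbb C}(1+|z_1|^2)^{-(n-1)\theta}<\infty .$$
Thus $E_3$ is empty while $E_2$ is not. The exponent in the Main Theorem cannot be increased for any $n\ge2$.

**Example 2.** For $n=2$ the theorem fails already at $\theta=1$. The function $F=|z_1z_2|^2$ satisfies (b) with $\theta=1$. Entire curves on which $z_1z_2$ and $w$ are constant cover $\mathfrak A$. But $z_1z_2$ is constant on every flat polynomial curve, so such a curve lies in a coordinate axis.

**Example 3.** For $n=2$ and any $\theta>1$, even Kobayashi hyperbolicity does not imply that the core is empty. Choose $m\ge4$ with $1+5/(2m)\le\theta$, and put
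$$y=z_2-z_1^m,\qquad Q=y^2-z_1^7-z_1,\qquad F=\log(1+|Q|^2).$$
Since $|y|\le C(1+|Q|)^{1/2}(1+|z_1|)^{7/2}$, we have
$$\frac{|\nabla Q|}{1+|Q|}\le C(1+|z_1|)^{m+5/2}.$$
If $|z_1|$ is large and $|z_1|^m>2|z_2|$, then $|Q|$ is comparable to $|z_1|^{2m}$ and the left side is bounded. It is therefore $O((1+|z|)^\theta)$ everywhere, and (a) and (b) hold.

Bounded plurisubharmonic functions are constant on the affine algebraic curves $\{Q=c,\ w=\text{const}\}$. Hence $\mathfrak c(\mathfrak A)=\mathfrak A$.

On the other hand, the curves $y^2=z_1^7+z_1+c$ compactify to a proper family of curves of geometric genus $2$ or $3$. By Brody's lemma, the sets $\{|Q-c|<\varepsilon\}$ are hyperbolic for small $\varepsilon$. The map $(Q,w)$ sends $\mathfrak A$ to the domain $\{(c,w):v>\log(1+|c|^2)\}$, which is hyperbolic by the Main Theorem. Small open sets in this domain thus have hyperbolic preimages, and Eastwood's criterion (see [Ko]) shows that $\mathfrak A$ is Kobayashi hyperbolic.

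**Remark 1.** For $n\ge3$ we do not know whether the Main Theorem holds at $\theta=1/(n-1)$. In these dimensions Example 1 shows that the exponent is optimal for the equality of the five sets. It does not decide whether the equivalence of the five global conditions persists for somewhat larger $\theta$.

**Remark 2.** Shcherbina [Sh, Remark 4] asked about the Carathéodory metric of Model domains. For $\theta=0$, in any dimension, this metric is nondegenerate exactly outside $Z$. Indeed, (6.1) shows that $g(z,w+iT_0)$ is bounded on $\mathfrak A$ for every $g\in A^2(\mathfrak A)$. If $p\notin Z$, then its translate by $iT_0$ is not in $Z$ either, and by Lemma 1 these bounded functions realize all $1$-jets at $p$. At a point of $Z$ the metric degenerates, since an immersed entire curve or a limit of such tangent directions passes through it.

**Remark 3.** Let $X\subset\mathbb C^N$ be an analytic hypersurface, not necessarily algebraic, and let $(N-1)\theta<1$. Suppose that a nonconstant entire curve satisfies $\operatorname{dist}(x,X)>c(1+|x|)^{-\theta}$ at all its points. Then through each of these points there passes a nonconstant polynomial curve which misses $X$. This follows from Theorem 1 for $\Omega=\mathbb C^N\setminus X$ and from Hurwitz's theorem, since entire curves lie in the core. For $N=2$ and $\theta=1$ the statement is false, as $X=\{x_1x_2=1\}$ and the curve $(e^t,2e^{-t})$ show.
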